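# A Sharp Noise Band for Cross-Correlations in Internet Traffic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genuine correlations between network connections are usually identified by fitting the spectrum of the correlation matrix C with a random matrix law, in which time correlations enter through an effective sample size. We replace this fit by a theorem. For N series of length L with arbitrary cross-correlations, every measured eigenvalue lies, up to a vanishing error, between Λ₋ and Λ₊ times the true one. The two constants are optimal and depend only on N/L and on an envelope of the power spectra. For growth rates of a large class of Gaussian or linear traffic models, including self-similar ones, no parameter remains: Λ± are the positive roots of (Λ+2−2N/L)³ = 27Λ. For the Renater network the band is [0.083, 3.19], so that time correlations of this class cannot explain the effective sample size fitted to its spectrum. We also derive an explicit bound on the number of collective modes, valid at finite N and L.

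## I. Introduction

Flows in a wide area network are correlated both in time [1] and across connections, and both effects deform the spectrum of an empirical correlation matrix. Barthélemy, Gondran and Guichard [2] applied the random matrix methods developed for stocks [3] to N = 650 connections of the Renater network, observed at L = 1680 times. They fitted the Marchenko–Pastur law [4] with an effective ratio Q\* = 1.1 in place of Q = L/N = 2.58, and attributed the difference to a correlation time of about 11 minutes. The roughly 20 eigenvalues above the fitted edge 3.82 were interpreted as genuine correlations. Similar analyses have since been made for other networks [5].

Much is now known when the time correlations are *given*. The density [6] and its edges [7] are understood for separable models, in which all series share one autocorrelation function, and the density is also known for linear processes with commuting coefficients [8]. For an arbitrary covariance, intrinsic freeness [9,10] reduces the edges to variational problems over matrices [11], whose input is the full NL×NL covariance of the data. Bounds that avoid this input use the maximum M of the power spectra. They either contain unspecified constants [12] or give the band (1±√(M/Q))² [9,10], whose lower edge is lost when Q ≤ M.

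In this paper we solve the worst-case problem for unknown, non-separable dependence. We show that the separable model is the least favorable one at *both* edges, whatever the cross-correlations. We then obtain a finite-size bound on the number of collective modes. Finally, we show that growth rates have a universal envelope, which gives the band in closed form. All results are analytical, and the figures for Renater are evaluations of our formulas at the parameters reported in [2].

## II. Exact results

### A. Processes studied

Let h_i(t) be the logarithm of the flow on connection i, and g_i(t) = h_i(t+1) − h_i(t) its growth rate. We assume that g is second-order stationary. After rescaling each series, its equal-time covariance Σ > 0 is the true correlation matrix.

The N×L matrix X contains the values of g at L distinct times, which need not be consecutive (nights may be removed). With P the projector orthogonal to the constant time series, the measured matrices are

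$$S=\frac1L XPX^T,\qquad C=D^{-1/2}SD^{-1/2},\qquad D=\mathrm{diag}\,S .$$

Eigenvalues λ_k are sorted in decreasing order. We set q = (N+1)/L and assume q < 1.

For u ≠ 0, let ρ_u(k) be the autocorrelation of the scalar series u·g, and f_u(ω) = Σ_k ρ_u(k)e^{ikω} its power spectrum. Brackets denote the average over ω ∈ [0,2π], so that ⟨f_u⟩ = 1. A function f ≥ 0 with ⟨f⟩ = 1 and M = ess sup f < ∞ is called an *envelope* if

$$\langle\varphi(f_u)\rangle\le\langle\varphi(f)\rangle\quad\text{for all }u\text{ and all convex }\varphi. \tag{1}$$

We write f_u ≺ f for this relation, which implies f_u ≤ M. It restricts how peaked a spectrum can be, but not where its peaks lie. Different connections and different collective modes may therefore have unrelated memories. We show in Sec. III that f = 1 − cos ω is an envelope for growth rates under broad conditions.

Let T_u be the matrix ρ_u(t−t′) restricted to the observation times. Every convex combination T of such matrices satisfies 0 ≤ T ≤ M and

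$$\operatorname{tr}\varphi(T)\le L\langle\varphi(f)\rangle\qquad(\varphi\text{ convex}). \tag{2}$$

Indeed, T is built from a mixture f̄ ≺ f. Its eigenvalues are ⟨f̄|ŵ_j|²⟩, where ŵ_j are the Fourier transforms of its orthonormal eigenvectors. Since ⟨|ŵ_j|²⟩ = 1 and Σ_j|ŵ_j|² = L, Jensen's inequality gives (2).

### B. Correlation matrix

#### 1. Eigenvalues

We define

$$\Lambda(x)=\frac qx+\Big\langle\frac f{1-xf}\Big\rangle,\qquad \Lambda_+=\inf_{0<x<1/M}\Lambda(x),\qquad \Lambda_-=\sup_{x<0}\Lambda(x). \tag{3}$$

**Theorem 1.** *Let g be Gaussian with envelope f. For large L, with probability at least 1 − L⁻²,*

$$(\Lambda_--\varepsilon)\,\Sigma\le S\le(\Lambda_++\varepsilon)\,\Sigma, \tag{4}$$

$$(\Lambda_--\varepsilon)\,\lambda_k(\Sigma)\le\lambda_k(C)\le(\Lambda_++\varepsilon)\,\lambda_k(\Sigma),\qquad k=1,\dots,N. \tag{5}$$

*Here ε = cL^{−1/4}(log L)^{3/4}, and c depends only on M.*

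*The same holds if g − Eg is linear in independent, centered, unit-variance variables bounded by b = o(√L/log²L), with c(b²log⁴L/L)^{1/6} added to ε.*

*For every f and every limit q ∈ (0,1), neither constant Λ± can be improved.*

No bound on Σ is required, so a network-wide mode with eigenvalue of order N is allowed.

To compare with earlier bounds, replace f by M in the denominator of (3), or apply Jensen's inequality with weight f. This gives

$$\big(1+\sqrt{q\langle f^2\rangle}\big)^2\le\Lambda_+\le\big(1+\sqrt{qM}\big)^2,\qquad \Lambda_-\ge\big(1-\sqrt{qM}\big)_+^2 . \tag{6}$$

The upper bound on Λ₊ is strict unless f takes only the values 0 and M.

We prove the theorem in five steps.

*Step 1: the free operator.* The whitened data Y = L^{−1/2}Σ^{−1/2}XP are centered, and YYᵀ = Σ^{−1/2}SΣ^{−1/2}. In the Gaussian case we write Y = Σ_a ξ_a A_a, with independent standard normal variables ξ_a, and define

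$$\Phi(Z)=\sum_aA_a^TZA_a,\qquad \Psi(B)=\sum_aA_aBA_a^T .$$

These maps satisfy tr ZΨ(B) = tr Φ(Z)B. For a unit vector u we have Φ(uuᵀ) = PT_{u′}P/L, with u′ = Σ^{−1/2}u. Diagonalizing Z therefore shows that

$$Z\ge0,\quad \operatorname{tr}Z=xL\quad\Longrightarrow\quad\Phi(Z)=xPTP, \tag{7}$$

with T as in (2).

Let y = Σ_a A_a⊗s_a, where the s_a are free semicircular variables. For every Z > 0,

$$\Psi\big((1+\Phi(Z))^{-1}\big)-Z^{-1}\ \le\ yy^*\ \le\ \Psi\big((1-\Phi(Z))^{-1}\big)+Z^{-1}, \tag{8}$$

where the second inequality requires Φ(Z) < 1. These are the easy halves of the formulas of Lehner and of Parmaksız and van Handel [11].

To check them, write s_a = ℓ_a + ℓ_a\* with ℓ_a\*ℓ_b = δ_ab. Then y\* = U + VZ^{−1/2}, where U = Σ_a A_aᵀ⊗ℓ_a and V = Σ_a A_aᵀZ^{1/2}⊗ℓ_a\*. We have U\*BU = Ψ(B) and VV\* = Φ(Z). Equation (8) now follows from the Cauchy–Schwarz bounds

$$\alpha^*(1+VV^*)^{-1}\alpha-|\beta|^2\le|\alpha+V\beta|^2\le\alpha^*(1-VV^*)^{-1}\alpha+|\beta|^2 .$$

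*Step 2: the upper edge.* Take Z = (xL/N)·1 with 0 < x < 1/M. Projections do not increase Schatten norms, so Hölder's inequality and (2) give, for every unit vector u,

$$u^T\Psi\big((1-\Phi(Z))^{-1}\big)u=\sum_{m\ge0}\frac{x^m}{L}\operatorname{tr}\big[PT_{u'}P\,(PTP)^m\big]\le\sum_{m\ge0}x^m\langle f^{m+1}\rangle .$$

Since Z⁻¹ ≤ q/x, Eq. (8) gives yy\* ≤ Λ(x). Hence yy\* ≤ Λ₊.

*Step 3: the lower edge.* The preceding expansion would now have alternating signs, so we adapt Z to the unknown dependence. Fix x > 0 and minimize

$$\log\det(1+\Phi(Z))-\log\det Z\qquad\text{over } Z>0,\ \operatorname{tr}Z=xL .$$

The first term is nonnegative and the second diverges at the boundary, so a minimizer exists. At that point, for some Lagrange multiplier μ,

$$\Psi\big((1+\Phi(Z))^{-1}\big)-Z^{-1}=\mu\cdot1 .$$

By (8), yy\* ≥ μ. Multiplying by Z, taking the trace and using (7), we find

$$\mu xL=\operatorname{tr}\frac{xPTP}{1+xPTP}-N\ \ge\ \operatorname{tr}\frac{xT}{1+xT}-1-N\ \ge\ L\Big\langle\frac{xf}{1+xf}\Big\rangle-(N+1).$$

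The first inequality is eigenvalue interlacing. The second is (2), because xs/(1+xs) is concave in s. Thus μ ≥ Λ(−x) for every x > 0, and yy\* ≥ Λ₋.

*Step 4: return to the data.* We use two published results. Let H = H₀ + Σ_a ξ_a H_a be a self-adjoint d×d matrix. Put σ² = ‖Σ_a H_a²‖, and let v² be the norm of the covariance matrix of its entries. Below, c₀ is a universal constant.

- For Gaussian ξ_a, with probability at least 1 − e^{−t²}, the spectrum of H lies within c₀[(σv)^{1/2}(log d)^{3/4} + vt] of the spectrum of H_free = H₀⊗1 + Σ_a H_a⊗s_a ([9], Theorem 2.1).
- For independent centered summands of norm at most R, with probability at least 1 − de^{−t}, the spectrum of H lies within c₀[vt^{1/2} + R^{1/3}σ^{2/3}t^{2/3} + Rt] of that of the Gaussian matrix with the same mean and covariance ([10], Theorem 2.6).

We apply them to

$$H=\begin{pmatrix}1&Y\\Y^T&-1\end{pmatrix},\qquad d=N+L .$$

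By (7), σ² ≤ M. The spectral density matrix of Σ^{−1/2}g is Hermitian and nonnegative, and its real part is at most M. Adding its complex conjugate shows that it is at most 2M, whence v² ≤ 4M/L. In the linear case ‖H_a‖ ≤ v, so R ≤ bv; infinite sums are handled by truncating and passing to the limit.

We have H_free² ≥ 1. A Schur complement shows that a number λ > 0 belongs to the spectrum of H_free only if λ² − 1 belongs to that of yy\*. Likewise, each eigenvalue s of YYᵀ gives an eigenvalue √(1+s) of H.

Take t² = 4 log L in the first result and t = 5 log L in the second. Steps 2 and 3 then place the spectrum of YYᵀ in [Λ₋−ε, Λ₊+ε], except with probability O(L⁻⁴). This proves (4).

Now apply (4) to each single series. In that case q = 2/L, so (6) gives |D_ii − 1| = O(ε), and a union bound makes this simultaneous in i. By the min-max principle, λ_k(C)/λ_k(S) lies between the extreme values of 1/D_ii. Equation (5) follows after enlarging c.

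*Step 5: optimality.* Take independent Gaussian series with spectrum f, observed at consecutive times, so that Σ = 1 and f_u = f. The Stieltjes transform G(z) = ∫dν(λ)/(z−λ) of the limiting eigenvalue law ν obeys z = Λ(qG(z)) [4,6]. For real z on either side of the support, 1/(qG) avoids the essential range of f [13].

Above the support, continuity from z = ∞ forces 0 < qG < 1/M, so z ≥ Λ₊. Below the support G < 0, so z ≤ Λ₋. The support therefore reaches both constants, and λ₁(C) → Λ₊ and λ_N(C) → Λ₋. ∎

#### 2. Eigenvectors and active centers

Equation (4) holds in all directions at once, including directions chosen after inspecting the data. Let u_k be a unit eigenvector of C and put u = D^{−1/2}u_k. Then

$$\frac{\lambda_k(C)}{\Lambda_++\varepsilon}\le u^T\Sigma u\le\frac{\lambda_k(C)}{\Lambda_--\varepsilon},$$

where the second inequality requires Λ₋ > ε. For uncorrelated connections, uᵀΣu would equal 1 + O(ε). Each measured eigenvector whose eigenvalue is outside the band by more than O(ε) is thus itself a genuinely correlated combination of connections. This applies to small eigenvalues as well as large ones.

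The theorem also applies to any group of connections fixed in advance, with N replaced by the size of the group. For the connections of one router, it bounds the true strength of a candidate "active center" [2] with a much narrower band.

#### 3. Number of collective modes at finite size

The constant c in Theorem 1 is not explicit. For factor models we can give a bound with no unknown constant.

**Theorem 2.** *Suppose that each g_i is a linear combination of κ arbitrary common signals plus a series e_i. Assume that the e_i are stationary and Gaussian, independent of each other and of the signals, and have normalized spectra ≺ f. Let L′ = L − (κ+1)M > 0. Then, for 0 < η < x with x + η < 1/M,*

$$\mathrm{Prob}\big[\lambda_{\kappa+1}(C)\ge\lambda\big]\le N\Big(1-\frac\eta x\Big)^{-N/2}\exp\Big\{\tfrac12\big[L\langle\psi(f)\rangle+\psi(M)-L'\eta\lambda\big]\Big\}, \tag{9}$$

*where ψ(s) = log[(1−xs)/(1−(x+η)s)].*

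Expanding in η shows that the bound is exponentially small in L for every λ > Λ₊ when κ = o(L).

*Removing the signals.* Condition on the signals, and let P′ project out both them and the constant series. Let C′ be the Gram matrix of the independent unit vectors n_i = P′e_i/|P′e_i|.

Then C is the sum of a matrix of rank at most κ and of ΔC′Δ, where Δ is diagonal with entries |P′g_i|/|Pg_i| ≤ 1. Hence λ_{κ+1}(C) ≤ λ₁(C′).

*Removing the normalization.* Scale e_i to unit variance. By (2), the covariance R of P′e_i satisfies tr R ≥ L′ and tr R^m ≤ L⟨f^m⟩.

We use a standard device for self-normalized moments [14]. Inserting

$$|e|^{-2m}=\frac1{2^m(m-1)!}\int_0^\infty s^{m-1}e^{-s|e|^2/2}\,ds$$

into the Gaussian average gives

$$\mathrm E\,n_i^{\otimes2m}=\int\pi_m(ds)\;\mathrm E\,\chi_s^{\otimes2m}. \tag{10}$$

Here π_m is a positive measure, and χ_s is a centered Gaussian vector whose covariance R_s is R(1+sR)⁻¹ normalized to unit trace. Contracting the indices in pairs gives 1 = ∫π_m(ds) E|χ_s|^{2m}. Since E|χ_s|^{2m} ≥ 1, the mass of π_m is at most one.

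The map r ↦ r/(1+sr) preserves the order of the eigenvalues of R and shrinks the larger ones by a larger factor. The eigenvalues of R_s are therefore majorized by those of R/tr R.

Let t_j be the value of the decreasing rearrangement of f at the left end of the j-th of L equal cells, and put Θ = diag(t_j)/L′. We obtain

$$\operatorname{tr}R_s^m\le L\langle f^m\rangle/L'^{\,m}\le\operatorname{tr}\Theta^m\qquad(m\ge1).$$

Now expand tr C′^p over its indices, apply (10) to each row, and use Wick's formula. Each pairing gives a product of traces of products of the matrices R_s. By Hölder's inequality, a trace with m factors has modulus at most tr Θ^m. Consequently, for every p,

$$\mathrm E\operatorname{tr}C'^{\,p}\le\mathrm E\operatorname{tr}W^p,\qquad W=\Gamma\Theta\Gamma^T, \tag{11}$$

where Γ is an N×L matrix of independent standard normal entries. Summing the exponential series gives, for θ > 0,

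$$\mathrm{Prob}[\lambda_1(C')\ge\lambda]\le Ne^{-\theta\lambda}\,\mathrm E\,e^{\theta\|W\|}.$$

*Bounding W.* We use Gordon's comparison [15]. For unit vectors u and v, put a = Θ^{1/2}v and consider the two processes

$$u^T\Gamma a+\zeta_0|a|\qquad\text{and}\qquad|a|\,\zeta\cdot u+\zeta'\cdot a,$$

where ζ₀, ζ and ζ′ are independent standard Gaussians. The variances agree, and the first covariance exceeds the second by (1 − u·u′)(|a||a′| − a·a′) ≥ 0.

By Slepian's lemma, the first maximum is stochastically smaller than the second. Applying the increasing convex function exp(θs₊²), we can drop ζ₀ by Jensen's inequality. By Cauchy–Schwarz, the square of the second maximum is at most

$$\frac1{L'}\Big[\frac{|\zeta|^2}{x}+\sum_j\frac{t_j\,\zeta_j'^{\,2}}{1-xt_j}\Big].$$

For θ = ηL′/2, the Gaussian integral gives

$$\mathrm E\,e^{\theta\|W\|}\le(1-\eta/x)^{-N/2}\exp\Big[\tfrac12\sum_j\psi(t_j)\Big].$$

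Since ψ is increasing and nonnegative, Σ_jψ(t_j) ≤ L⟨ψ(f)⟩ + ψ(M). This proves (9). ∎

## III. Time correlations and self-similarity

It remains to find an envelope without fitting one. Suppose that the autocovariance γ(k) of a scalar series satisfies

$$\Big|2\sum_{k\ge1}\gamma(k)z^k\Big|\le\gamma(0)\qquad\text{for }|z|<1. \tag{12}$$

*Then its normalized spectrum is ≺ 1 − cos ω.*

This follows from Littlewood's subordination argument [16]. The function B(z) = −2Σ_{k≥1}γ(k)z^k/γ(0) maps the unit disc into itself, B(0) = 0, and the spectrum is 1 − Re B(e^{iω}). For convex φ, let φ̃ be the harmonic extension of φ(1 − cos ω) to the disc. Jensen's inequality for the Poisson kernel gives φ(1 − Re z) ≤ φ̃(z). Since φ̃∘B is harmonic, for r < 1,

$$\big\langle\varphi\big(1-\mathrm{Re}\,B(re^{i\omega})\big)\big\rangle\le\tilde\varphi(0)=\langle\varphi(1-\cos\omega)\rangle .$$

Letting r → 1 proves the claim.

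Condition (12) is preserved by sums and mixtures of autocovariances. It holds for growth rates in two broad cases.

*(i) Mean-reverting flows.* Suppose that γ(k) ≤ 0 for all k ≥ 1 [17]. Positivity of the variance of long sums forces 2Σ_{k≥1}|γ(k)| ≤ γ(0), which implies (12).

This covers random walks. It also covers every stationary h with a convex autocovariance c(k), k ≥ 0, because γ(k) = 2c(k) − c(k+1) − c(k−1). An example is a Poisson superposition of sessions with any integrable duration law, each adding a constant amount to several connections.

*(ii) Flows averaged over the sampling interval.* Byte counts are time averages, and averaging can make γ(1) positive [18]. Consider first a continuous-time autocovariance e^{−r|t|}, and put a = e^{−r}. Its averages over unit intervals have

$$c(0)=\frac{2(r-1+a)}{r^2},\qquad c(k)=\frac{(1-a)^2a^{k-1}}{r^2}\quad(k\ge1).$$

With p = 2γ(1)/γ(0), we find

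$$1+p=\frac{(1-a)\,c(1)}{c(0)-c(1)}>0,\qquad B(z)=z\,\frac{(1+p-a)z-p}{1-az}.$$

On the circle z = e^{iω},

$$|1-az|^2-|(1+p-a)z-p|^2=2(1-\cos\omega)(a-p)(1+p).$$

Thus (12) holds if p ≤ a. This condition reads 2c(1) ≤ (1+a)c(0), or tanh(r/2) ≤ r/2, which is always true.

By mixing over r, (12) holds for interval averages of every process with autocovariance ∫e^{−r|t|}m(dr). By the spectral theorem, this includes every square-integrable observable of a stationary reversible Markov process. The choice m(dr) = r^{1−2H}dr gives fractional Gaussian noise with any Hurst exponent 1/2 < H < 1, the standard model of self-similar traffic [1].

In these examples u·h is of the same type for every u. Independent components of either type may also be added, with arbitrary weights on the connections. In all these cases 1 − cos ω is an envelope, and Theorem 1 applies when the process is Gaussian or linear as stated there.

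For this envelope, put w = (1−2x)^{−1/2}. Then

$$\Lambda=\frac{q-1+w}{x}=\frac{2w^2(w-1+q)}{w^2-1},\qquad \frac{d\Lambda}{dw}=\frac{2w\,[w^3-3w+2(1-q)]}{(w^2-1)^2}.$$

The cubic has one root in (0,1) and one in (1,√3), and Λ = w³ at each of them. Hence Λ± are the two positive solutions of

$$\boxed{(\Lambda+2-2q)^3=27\Lambda} \tag{13}$$

This replaces the equation (λ+1−q)² = 4λ for the Marchenko–Pastur edges. The lower edge is positive for every q < 1.

The band is attained when the log-flows are white noise. The limiting law in that case is known: it is the rescaled nonzero part of the generalized Bures law [19]. The new statement is that its edges bound the whole class. In particular, long memory in the flows never widens the band.

For Renater, q = 0.3875 and

$$\Lambda_-\simeq0.083,\qquad\Lambda_+\simeq3.19,$$

whereas the bounds based on M = 2 alone give 0.014 and 3.54. For the 50 connections of one router, Λ₊ ≃ 1.48.

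The law fitted in [2] occupies [0.002, 3.82] and so overshoots the band at both ends. Its variance is also too large. Taking p = 2 and κ = 0 in (11), independent connections satisfy

$$\frac1N\,\mathrm E\operatorname{tr}C^2-1\le\frac{\langle f^2\rangle}{Q}+O(1/L),\qquad\langle f^2\rangle=\frac32 .$$

A Marchenko–Pastur law has variance 1/Q\*, so time correlations of this class can lower the effective ratio only to 2Q/3 ≃ 1.72. The value Q\* = 1.1 therefore requires either cross-correlations that broaden the bulk, or dynamics outside the class.

Theorem 2 can be evaluated at the actual size of the data, using

$$\langle\psi(f)\rangle=2\log\frac{1+\sqrt{1-2x}}{1+\sqrt{1-2x-2\eta}} .$$

For κ = 19, λ = 3.82, x = 0.27 and η = 0.04, the logarithm of (9) is

$$6.48+52.11+63.02+0.10-125.30\simeq-3.59 .$$

Under the hypotheses of Theorem 2, a network with at most 19 common signals thus shows 20 eigenvalues above 3.82 with probability less than 0.03. This holds however the memories vary from one connection to another.

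Persistent growth rates require a different envelope. Consider the Langevin model proposed in [2], without its cubic term and with any stable couplings, symmetric or not. The sampled g is then a Gaussian Markov chain. Its whitened lag-k covariance is A^k, where a = ‖A‖ < 1 is the largest canonical correlation between successive samples.

The unitary dilation of the contraction A/a gives ρ_u(k) = a^k∫e^{ikθ}μ_u(dθ) for k ≥ 0, with μ_u a probability measure. Thus f_u is an average of translates of the Poisson kernel (1−a²)/(1−2a cos ω+a²). By Jensen's inequality this kernel is an envelope, and

$$\Lambda(x)=\frac qx+\frac1{\sqrt{(1-xM)(1-x/M)}},\qquad M=\frac{1+a}{1-a}.$$

This is the known function for identical independent autoregressions [6]. Theorem 1 shows that no choice of couplings with the same a produces a wider band.

## IV. Conclusions

We have determined the largest factors by which sampling noise can raise or lower the eigenvalues of a correlation matrix when its time correlations are known only through an envelope. The result covers both edges, allows arbitrary cross-correlations and has optimal constants. For growth rates it gives the parameter-free band (13), which replaces the fitted threshold of [2]. Equation (9) adds a confidence bound on the number of collective modes at finite size.

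These conclusions rest on the envelope condition and on Gaussian or linear statistics for the log-flows, neither of which we have tested on traffic data. They do not cover strongly nonlinear dynamics, or the critical point of the Langevin model, where M diverges. Within the class of Sec. III, they show that a bulk as broad as the one reported for Renater is itself evidence of correlations between connections.
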